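\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi
\def\X{\mathcal X}
\def\x{\mathbf x}
\def\N{\mathbb N}
\def\C{\mathcal C}
\def\PP{\mathcal P}
\def\E{\mathbf E}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A minimax theorem for asymptotic sequence prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-valued time series is drawn from an unknown member of a set $\C$ of process measures, and is to be forecast under log loss. We assume only that $\C$ is Borel or analytic. The goal may be any Borel requirement that the cumulative loss be small, provided it tolerates some additive term that tends to infinity, however slowly. We show that either a countable mixture of measures from $\C$ meets the goal on all of $\C$, or there is a prior whose own Bayesian predictor misses the goal at every point of its support. In the second case every predictor misses it almost surely. This gives the minimax theorem and a strong converse for infinite-horizon prediction, at every rate. For the asymptotic average loss it settles Ryabko's questions on the value of the game and on least favourable priors; without measurability the value need not exist. We also obtain formulas for the best regret and the best Bayesian regret in the non-realizable case, and minimax theorems for bounded losses and for infinite alphabets.
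\end{abstract}

\section{Introduction}

Symbols $x_1,x_2,\dots$ from a finite alphabet $\X$ arrive one at a time, and before each of them a forecaster announces a distribution for it. The sequence is drawn from an unknown measure $\mu$ on $\X^\infty$, about which we are told only that it lies in a set $\C$. No independence, stationarity or parametric form is assumed. Ryabko \cite{R17} showed that, for the asymptotic average log loss, nothing is lost by restricting the forecaster to countable Bayesian mixtures over $\C$. This describes the form of an optimal predictor. It does not say what an optimal predictor achieves, or how to prove that something is out of reach.

The usual way to prove impossibility is to draw $\mu$ from a prior and show that even a forecaster who knows the prior fails. At a fixed horizon, the minimax theorem guarantees that this method gives the exact answer. On the infinite horizon the loss is a limit, and it lacks the semicontinuity that the classical minimax theorems require. Whether the upper and lower values still agree was asked in \cite[Section~4]{R17} and left open in the monograph \cite[Section~5.2]{R20}.

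The question compares two standards of success. A Bayesian asks for success with prior probability one, while a frequentist asks for success at every $\mu\in\C$. For a given prior these can be far apart \cite{DF86}. We ask whether success in the first sense, for all priors, implies that success in the second sense is possible.

{\bf The main result} is that it does, for every analytic set $\C$ and every asymptotic goal in the sense of Definition~\ref{d:goal}:

{\em If every Bayesian meets the goal almost surely under her own prior, then one Bayesian, with a countable prior, meets it at every measure in the class.}

The goal can be consistency, a redundancy of $c\log n$ to first order, a bound that depends on $\mu$, a bound along a subsequence, or an almost sure bound. It can also be any countable conjunction or disjunction of these. It need not be convex or closed. The theorem and its method have the following consequences.
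\begin{itemize}
\item The prediction game has a value, and the attainable risk functions are exactly those whose average under each prior is at least the Bayes risk. We also determine when a least favourable prior exists, and show that measurability of $\C$ cannot be dropped (Section~\ref{s:dec}).
\item Whenever a redundancy rate cannot be attained on $\C$, a single prior witnesses this almost surely against every predictor (Section~\ref{s:dec}). The growth rate of mutual information, however, does not give the value (Section~\ref{s:ex}).
\item In the non-realizable case there are exact formulas for the minimax regret and for the best regret of a Bayesian mixture (Section~\ref{s:not}).
\item The minimax theorem also holds for bounded losses and, for upper limits, on arbitrary standard Borel alphabets. For KL loss without time averaging, even the universality of Bayesian mixtures fails (Section~\ref{s:other}).
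\end{itemize}

\noindent{\bf Related work.}
The closest results are Ryabko's. Countable mixtures are consistent whenever any predictor is \cite{R10}. They match the asymptotic average loss of any predictor \cite{R17}, and its cumulative loss up to $O(\log n)$ \cite{R18}. These results need no measurability, but each starts from a predictor that is already good on all of $\C$. Here the existence of such a predictor is the conclusion.

At a fixed horizon, the equality of the upper and lower values is the redundancy--capacity theorem \cite{Ga76,BR79,Ha97}. Merhav and Feder \cite{MF95,FM96} strengthened it to a lower bound for most sources; their optimal prior depends on the horizon. Rissanen \cite{Ri84} proved an almost-everywhere asymptotic lower bound for smooth parametric families. When $\C$ consists of deterministic sequences, prediction is tied to fractal dimension \cite{BR86}. For such $\C$, two instances of our theorem are the dimension forms of Frostman's lemma for analytic sets \cite{Da52} and of its packing counterpart \cite{JP95}.

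The proof borrows several ideas. The almost sure optimality of a Bayesian mixture (Lemma~\ref{l:ville}) is classical; see \cite{Daw84,FM96}. The induction in Lemma~\ref{l:compact} follows the proof of Choquet's capacitability theorem \cite[30.13]{Ke95}, and its main hypothesis resembles the defining property of the basic orders of Solecki and Todorcevic \cite{ST04}. The fixed-point step is in the spirit of Levin's neutral measure \cite{Le76}. That arbitrary Borel goals might be tractable was suggested by Shmaya's determinacy theorem \cite{Sh11}, although no determinacy is used below.

\section{Preliminaries}\label{s:pre}

Write $x_{1..n}$ for $x_1,\dots,x_n$ and $\x$ for an infinite sequence. The set of finite words, including the empty one, is $\X^*$, and $|w|$ is the length of a word $w$. Logarithms are natural. Let $\PP$ be the set of probability measures on $\X^\infty$; its elements serve both as sources and as predictors. For $\rho\in\PP$, let $\rho(w)$ be the probability that the sequence starts with $w$. With the topology of pointwise convergence on words, $\PP$ is a compact convex metrizable subset of $\mathbb R^{\X^*}$. As in \cite{R17}, put
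\[
d_n(\mu,\rho):=\sum_{w\in\X^n}\mu(w)\log\frac{\mu(w)}{\rho(w)},\qquad
D(\mu,\rho):=\limsup_{n\to\infty}\frac{d_n(\mu,\rho)}{n},\qquad
V_\C:=\inf_{\rho\in\PP}\sup_{\mu\in\C}D(\mu,\rho).
\]

The set $\C\subset\PP$ is always nonempty. A {\em prior on $\C$} is a Borel probability measure $W$ on $\PP$ that gives full measure to some Borel subset of $\C$. Its Bayesian predictor is $\nu_W:=\int\mu\,dW(\mu)$. If $W$ is concentrated on a countable set, we call $\nu_W$ a {\em countable mixture over $\C$}.

A subset of a Polish space is {\em analytic} if it is empty or is a continuous image of $\N^\N$. Borel sets are analytic. Analytic sets are universally measurable, and they are preserved by countable unions and intersections and by Borel images and preimages \cite{Ke95}.

We use the following fixed point theorem of Kakutani, Fan and Glicksberg \cite{Gl52}. Let $S$ be a nonempty compact convex subset of a locally convex Hausdorff space. If a set-valued map $\Gamma$ from $S$ to $S$ has a closed graph and nonempty convex values, then $s\in\Gamma(s)$ for some $s$.

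A {\em tolerance} is a nondecreasing sequence $\theta_n\ge1$, $n\ge0$, that tends to infinity. Given a tolerance, write $\rho\preceq_\mu\sigma$ if there is a $\mu$-integrable function $g\ge0$ such that, for $\mu$-almost every $\x$,
\begin{equation}\label{eq:order}
\rho(x_{1..n})\le e^{\theta_n+g(\x)}\sigma(x_{1..n})\quad\text{for all }n.
\end{equation}
In words, $\sigma$ is as good as $\rho$ on data from $\mu$, up to the tolerance. In particular, $d_n(\mu,\sigma)\le d_n(\mu,\rho)+\theta_n+\E_\mu g$.

\begin{definition}\label{d:goal}
A {\em goal} is a set $G\subset\PP\times\PP$ with analytic complement such that, for some tolerance, $(\mu,\rho)\in G$ and $\rho\preceq_\mu\sigma$ imply $(\mu,\sigma)\in G$. The predictor $\rho$ {\em meets $G$ at $\mu$} if $(\mu,\rho)\in G$, and {\em misses} it otherwise.

An {\em asymptotic loss} is a Borel function $L:\PP\times\PP\to[0,\infty]$ such that, for some tolerance, $\rho\preceq_\mu\sigma$ implies $L(\mu,\sigma)\le L(\mu,\rho)$.
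\end{definition}

For any positive $r_n\to\infty$ there is a tolerance with $\theta_n=o(r_n)$. Hence, for any real-valued Borel functions $b_n$ and any constant $c$, the following are asymptotic losses:
\[
\limsup_{n}\frac{(d_n(\mu,\rho)-b_n(\mu))^+}{r_n},\qquad
\liminf_{n}\frac{(d_n(\mu,\rho)-b_n(\mu))^+}{r_n},\qquad
\mu\Big\{\limsup_{n}\frac1{r_n}\log\frac{\mu(x_{1..n})}{\rho(x_{1..n})}>c\Big\}.
\]
The loss $D$ is a special case of the first. If $L$ is an asymptotic loss and $f$ is Borel, then each of the conditions $L(\mu,\rho)\le f(\mu)$ and $L(\mu,\rho)<f(\mu)$ defines a goal. Countable unions and intersections of goals are goals, since tolerances $\theta^1,\theta^2,\dots$ can all be replaced by $\theta_n:=\min_j(\theta^j_n+j)$.

\section{Main result}\label{s:main}

The main result says that the only obstacle to meeting a goal is a prior that defeats its own Bayesian predictor.

\begin{theorem}\label{th:main}
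Let $\C\subset\PP$ be analytic and let $G$ be a goal. Exactly one of the following holds.
\begin{itemize}
\item[(a)] Some countable mixture over $\C$ meets $G$ at every $\mu\in\C$.
\item[(b)] There is a prior $W$, with compact support contained in $\C$, such that $\nu_W$ misses $G$ at every point of this support.
\end{itemize}
In case (b), every predictor $\rho\in\PP$ misses $G$ at $W$-almost every $\mu$.
\end{theorem}

We first describe the idea. Suppose that every predictor fails somewhere in $\C$. If failure were a closed condition, we could map each predictor to the set of mixtures of the measures on which it fails. A fixed point of this map would give (b). Asymptotic failure is far from closed, so the task is to find a compact set of failures that still defeats every predictor.

The tolerance makes this possible. Any sequence of predictors has a rapidly convergent subsequence. Its $j$th member can be imitated by the limit for a long time, and afterwards the tolerance is large enough to pay for a weight of order $2^{-j}$ in a mixture. So one predictor is nearly as good as infinitely many members of the sequence. It follows that if an increasing union of sets of failures defeats every predictor, then one of these sets nearly does. We apply this to each coordinate in a parametrization of the failures by $\N^\N$, spending a summable fraction of the tolerance each time. What remains is compact.

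The proof uses two lemmas. The second is stated abstractly, since we shall apply it three times.

\begin{lemma}\label{l:ville}
For every tolerance, prior $W$ and predictor $\rho$, we have $\rho\preceq_\mu\nu_W$ for $W$-almost every $\mu$.
\end{lemma}
\begin{proof}
The function $g(\x):=\sup_{n\ge0}\log\big(\rho(x_{1..n})/\nu_W(x_{1..n})\big)$ is defined $\nu_W$-a.s.\ and is nonnegative. The event $\{g>t\}$ is the disjoint union of the cylinders of the minimal words $w$ with $\rho(w)>e^t\nu_W(w)$. Its $\nu_W$-probability is therefore at most $e^{-t}$. Thus $\int\E_\mu g\,dW(\mu)=\E_{\nu_W}g\le1$. For $W$-almost every $\mu$, the function $g$ is then defined $\mu$-a.s.\ and is $\mu$-integrable, and it satisfies \eqref{eq:order}.
\end{proof}

\begin{lemma}\label{l:compact}
Let $S$ be a nonempty compact metric space with reflexive relations $\le_a$, $a>0$, such that
\begin{itemize}
\item[(R1)] $s\le_a s'$ and $s'\le_b s''$ imply $s\le_{a+b}s''$;
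\item[(R2)] the relation $\le_1$ is closed in $S\times S$;
\item[(R3)] for every $\epsilon>0$ and every sequence $(s_m)$ in $S$, there is $s\in S$ with $s_m\le_\epsilon s$ for infinitely many~$m$.
\end{itemize}
Let $Z$ be a Polish space, and let $B\subset Z\times S$ be an analytic set such that $(z,s')\in B$ and $s\le_1s'$ imply $(z,s)\in B$. If $B$ projects onto $S$, then so does some compact set $F\subset B$.
\end{lemma}
\begin{proof}
Let $y\mapsto(z(y),s(y))$ be a continuous map of $\N^\N$ onto $B$. Call a set $E\subset\N^\N$ {\em $a$-cofinal} if for every $s\in S$ there is $y\in E$ with $s\le_as(y)$. By reflexivity, $\N^\N$ is $\frac12$-cofinal.

We claim that if an increasing union $\bigcup_mE_m$ is $a$-cofinal and $\epsilon>0$, then some $E_m$ is $(a+\epsilon)$-cofinal. Otherwise, for each $m$ choose $s_m$ such that $s_m\le_{a+\epsilon}s(y)$ holds for no $y\in E_m$. Take $s$ from (R3), and take $y$ in the union with $s\le_as(y)$. This $y$ lies in $E_m$ for all large $m$, and by (R1) we have $s_m\le_{a+\epsilon}s(y)$ for infinitely many $m$. This contradiction proves the claim.

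Applying the claim inductively, choose $h_1,h_2,\dots\in\N$ such that for every $k$ the set
\[
N_k:=\{y\in\N^\N: y_1\le h_1,\dots,y_k\le h_k\}
\]
is $(1-2^{-k-1})$-cofinal. By reflexivity and (R1), it is also $1$-cofinal. The set $N:=\bigcap_kN_k$ is compact, and we show that it too is $1$-cofinal. Given $s$, choose $y^k\in N_k$ with $s\le_1s(y^k)$. For each $i$ we have $y^k_i\le h_i$ once $k\ge i$. A diagonal subsequence of $(y^k)$ therefore converges to some $y\in N$, and (R2) gives $s\le_1s(y)$.

Finally, put $F:=\{(z(y),s):y\in N,\ s\le_1s(y)\}$. This is a continuous image of a closed subset of $N\times S$, so it is compact. It lies in $B$ by the hypothesis on $B$, and it projects onto $S$ because $N$ is $1$-cofinal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a tolerance $\theta$ for $G$. Suppose (b) holds, and let $\rho$ be any predictor. By Lemma~\ref{l:ville}, $\nu_W$ meets $G$ at $W$-almost every $\mu$ at which $\rho$ does. This proves the last assertion and shows that (a) and (b) exclude each other. It remains to show that one of them holds.

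Let $S$ be the closed convex hull of $\C$ in $\PP$. It is compact, and it contains every mixture of its own elements. For $\rho,\sigma\in S$ write
\[
\rho\le_a\sigma\quad\text{if}\quad\rho(w)\le e^{a\theta_{|w|}}\sigma(w)\ \text{ for all }w\in\X^*.
\]
These relations are reflexive and satisfy (R1) and (R2).

\smallskip\noindent{\em Step 1: property (R3).}
Since there are countably many words, some $\pi\in S$ is positive on every word on which any element of $S$ is positive. Let $\rho_m\in S$ and $\epsilon>0$ be given. Passing to a subsequence, assume that $\rho_m\to\rho_\infty\in S$. Put $\delta:=(1-e^{-\epsilon})/2$. For $j\ge1$ choose $t_j$ such that $\delta2^{-j}e^{\epsilon\theta_n}\ge1$ for all $n>t_j$. Then choose $m_1<m_2<\dots$ such that
\begin{equation}\label{eq:close}
\rho_{m_j}(w)\le\rho_\infty(w)+\delta\pi(w)\quad\text{whenever }|w|\le t_j.
\end{equation}
This is possible because only finitely many words are involved, and both sides vanish if $\pi(w)=0$. Define
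\[
\sigma:=e^{-\epsilon}\rho_\infty+\delta\pi+\delta\sum_{j\ge1}2^{-j}\rho_{m_j}\in S.
\]
If $|w|\le t_j$, then \eqref{eq:close} gives $\rho_{m_j}(w)\le e^\epsilon\sigma(w)\le e^{\epsilon\theta_{|w|}}\sigma(w)$. If $|w|>t_j$, then $\rho_{m_j}(w)\le\delta^{-1}2^j\sigma(w)\le e^{\epsilon\theta_{|w|}}\sigma(w)$. Hence $\rho_{m_j}\le_\epsilon\sigma$ for all $j$.

\smallskip\noindent{\em Step 2: from $S$ to countable mixtures.}
For every $\sigma\in S$ there is a countable mixture $\phi$ over $\C$ with
\begin{equation}\label{eq:mix}
\sigma(w)\le4e^{\theta_{|w|}}\phi(w)\quad\text{for all }w\in\X^*.
\end{equation}
To see this, choose integers $-1=n_0<n_1<\dots$ with $e^{\theta_n}\ge2^j$ for $n>n_j$. Choose finite mixtures $\phi_j$ over $\C$ with $\phi_j(w)\ge\sigma(w)/2$ for $|w|\le n_j$, and put $\phi:=\sum_{j\ge1}2^{-j}\phi_j$. For $n_{j-1}<|w|\le n_j$ we get $\sigma(w)\le2^{j+1}\phi(w)\le4e^{\theta_{|w|}}\phi(w)$.

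By \eqref{eq:mix}, $\sigma\preceq_\mu\phi$ for all $\mu$. So if some $\sigma\in S$ meets $G$ on all of $\C$, then (a) holds.

\smallskip\noindent{\em Step 3: the fixed point.}
If there is no such $\sigma$, then the analytic set $B:=(\C\times S)\setminus G$ projects onto $S$. It satisfies the hypothesis of Lemma~\ref{l:compact}, because $\rho\le_1\sigma$ implies $\rho\preceq_\mu\sigma$. Let $F\subset B$ be a compact set that projects onto $S$. For $\rho\in S$, the section $F^\rho:=\{\mu:(\mu,\rho)\in F\}$ is a nonempty compact subset of $\C$. Put
\[
\Gamma(\rho):=\{\nu_W:W(F^\rho)=1\}.
\]
This is a nonempty convex subset of $S$.

To check that the graph of $\Gamma$ is closed, let $\rho_k\to\rho$ and $\nu_{W_k}\to\nu$, where $W_k(F^{\rho_k})=1$. Since $\PP$ is compact, we may assume that $W_k$ converges weakly to some $W$. Then $\nu=\nu_W$, because each map $\mu\mapsto\mu(w)$ is continuous. The measures $W_k\otimes\delta_{\rho_k}$ are carried by the closed set $F$, and so is their limit $W\otimes\delta_\rho$. Thus $W(F^\rho)=1$ and $\nu\in\Gamma(\rho)$.

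The fixed point theorem gives $\rho\in\Gamma(\rho)$. That is, $\rho=\nu_W$ for some $W$ whose support lies in $F^\rho$. Since $F\subset B$, this is (b).
\end{proof}

The theorem would be false if bounded tolerances were allowed. Let $\C$ consist of all Dirac measures on $\{0,1\}^\infty$, and require that $d_n(\mu,\rho)-n\log2$ be bounded above. The fair coin meets this requirement everywhere, so (b) fails. A countable mixture $\phi$ over $\C$ is singular to the fair coin, so $2^n\phi(x_{1..n})\to0$ for some $\x$, and (a) fails too.

\section{Decision-theoretic interpretations}\label{s:dec}

Fix an asymptotic loss $L$. Nature chooses a prior on $\C$, and the statistician chooses a predictor. By Lemma~\ref{l:ville}, the Bayes risk of a prior is attained by its Bayesian predictor:
\[
\beta(W):=\inf_{\rho\in\PP}\int L(\mu,\rho)\,dW(\mu)=\int L(\mu,\nu_W)\,dW(\mu).
\]
For $L=D$, the supremum of $\beta(W)$ over priors on $\C$ is the lower value $\underline V_\C$ of \cite{R17}.

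\smallskip\noindent{\bf Minimax.}
The Bayes risks determine the value of the game, and also the whole set of attainable risk bounds.

\begin{corollary}[minimax]\label{c:minimax}
Let $\C$ be analytic and let $f:\PP\to[0,\infty]$ be Borel. There is a predictor $\rho$ with $L(\mu,\rho)\le f(\mu)$ for all $\mu\in\C$ if and only if $\beta(W)\le\int f\,dW$ for every prior $W$ on $\C$. The predictor can be taken to be a countable mixture over $\C$. In particular,
\begin{equation}\label{eq:minimax}
\min_{\rho}\sup_{\mu\in\C}L(\mu,\rho)=\sup_W\inf_{\rho}\int L(\mu,\rho)\,dW(\mu),
\end{equation}
and $V_\C=\underline V_\C$.
\end{corollary}
\begin{proof}
Necessity follows by integration. For sufficiency, apply Theorem~\ref{th:main} to the goal $L(\mu,\rho)\le f(\mu)$, and suppose that (b) holds. Then $f$ is finite on the support of $W$, so $W\{f\le k\}>0$ for some $k$. Let $W'$ be $W$ conditioned on this event. Every predictor, including $\nu_{W'}$, has $L>f$ almost surely under $W'$. Hence $\beta(W')>\int f\,dW'$, a contradiction. So (a) holds. For \eqref{eq:minimax}, take the constant function $f=\sup_W\beta(W)$.
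\end{proof}

For example, an analytic set $\C$ has a consistent predictor, meaning $V_\C=0$, if and only if every prior $W$ on $\C$ satisfies $d_n(\mu,\nu_W)=o(n)$ for $W$-almost every $\mu$.

\smallskip\noindent{\bf Strong converses.}
Let $\C$ be analytic, let $r_n\to\infty$ be positive, and let $c>0$. By Theorem~\ref{th:main}, either some predictor has $\limsup_nd_n(\mu,\rho)/r_n<c$ on all of $\C$, or there is one prior $W$ such that every predictor satisfies
\[
\limsup_{n\to\infty}\frac{d_n(\mu,\rho)}{r_n}\ge c\quad\text{for $W$-almost every }\mu.
\]
The same holds with $\liminf$ in both places, and the lower bound then applies at all large times. Rissanen's theorem \cite{Ri84} has the displayed form for smooth $k$-parameter families, with $r_n=\log n$, $c=k/2$ and $W$ the normalized Lebesgue measure. Thus a tight bound of his type exists for every analytic class and every rate.

\smallskip\noindent{\bf Least favourable priors.}
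Take $L=D$. A prior is {\em least favourable} if $\beta(W)=V_\C$. Its existence is the second question raised in \cite[Section~4]{R17}.

\begin{corollary}
An analytic set $\C$ has a least favourable prior if and only if it is not a countable union of sets $\C_j$ with $V_{\C_j}<V_\C$.
\end{corollary}
\begin{proof}
Note that $V_\C\le\log|\X|$, and consider the goal $D(\mu,\rho)<V_\C$. If a predictor meets it on all of $\C$, then $\beta(W)<V_\C$ for every prior. If none does, then the prior in Theorem~\ref{th:main}(b) is least favourable.

A predictor $\rho$ that meets the goal on $\C$ gives a decomposition into the nonempty sets among $\{\mu\in\C:D(\mu,\rho)\le V_\C-1/j\}$. Conversely, given a decomposition, take $\rho_j$ with $\sup_{\mu\in\C_j}D(\mu,\rho_j)<V_\C$. Then $\sum_j2^{-j}\rho_j$ meets the goal on $\C$.
\end{proof}

\smallskip\noindent{\bf Measurability.}
The universality theorem of \cite{R17} holds for all sets $\C$. The minimax theorem does not.

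\begin{proposition}
For $\X=\{0,1\}$ there is a set $\C$ with $\underline V_\C=0$ and $V_\C=\log2$.
\end{proposition}
\begin{proof}
Let $A\subset\X^\infty$ be a Bernstein set: both $A$ and its complement meet every uncountable closed set. Let $\C:=\{\delta_\x:\x\in A\}$. Every uncountable Borel set contains an uncountable closed set, so all Borel subsets of $A$ are countable. Thus every prior on $\C$ is countable and has Bayes risk $0$.

Now fix any $\rho$. Apply Lemma~\ref{l:ville} to the prior that draws $\delta_\x$ with $\x$ a fair-coin sequence. It shows that the Borel set $\{\x:D(\delta_\x,\rho)\ge\log2\}$ has fair-coin probability one. This set is uncountable, so it meets $A$.
\end{proof}

\section{Examples}\label{s:ex}

In both examples $\X=\{0,1\}$ and $\C=\{\delta_\x:\x\in A\}$ for some set $A\subset\X^\infty$. A prior $W$ is then a measure on $A$, and $\nu_W=W$.

\smallskip\noindent{\bf Frostman's lemma.}
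Consider the goal $\liminf_n d_n(\mu,\rho)/n\le c$, and suppose that $\rho$ meets it on $\C$. For any $c'>c$ and any $N$, consider the minimal words among those $w$ with $|w|\ge N$ and $\rho(w)\ge e^{-c'|w|}$. Their cylinders cover $A$, and they satisfy $\sum e^{-c'|w|}\le1$. So the Hausdorff dimension of $A$ is at most $c/\log2$.

If $A$ is analytic and has larger dimension, Theorem~\ref{th:main} therefore gives a measure with compact support in $A$ whose lower local dimension exceeds $c/\log 2$ at every point of the support. This is the dimension form of Frostman's lemma.

This example also shows that the analytic sets are a natural limit for the theorem. Slaman \cite{Sl21} proved that in G\"odel's constructible universe there is a set $A$ of full Hausdorff dimension, with analytic complement, all of whose closed subsets are countable. For this set $\underline V_\C=0$ and $V_\C=\log2$. Hence ZFC, if consistent, does not prove Corollary~\ref{c:minimax} for complements of analytic sets.

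\smallskip\noindent{\bf An unpredictable class with zero information rate.}
Let $I_n(W):=\int d_n(\mu,\nu_W)\,dW(\mu)$ be the mutual information between $\mu$ and $x_{1..n}$. The redundancy--capacity theorem might suggest that $V_\C=\sup_W\limsup_nI_n(W)/n$. This is false even for compact $\C$: the upper limit has to stay inside the integral.

Put $n_0:=0$ and $n_k:=k!$ for $k\ge1$. We build sets $T_k\subset\X^{n_k}$, where $T_0$ consists of the empty word. At stage $k$, select one word $u_k\in T_{k-1}$. Let $T_k$ consist of all extensions of $u_k$ to length $n_k$, together with the other words of $T_{k-1}$ padded with zeros. By serving the words in a queue, arrange that each word of each $T_k$ is a prefix of some $u_j$ with $j>k$. Let $A$ be the compact set of all $\x$ with $x_{1..n_k}\in T_k$ for every $k$.

Given $\rho$, build $\x\in A$ by repeatedly extending the current word to some $u_k$, and then to the $\rho$-least likely extension of $u_k$ in $T_k$. We get $\rho(x_{1..n_k})\le2^{-(n_k-n_{k-1})}$ infinitely often. Hence $V_\C=\log2$.

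On the other hand, $I_n(W)$ is the entropy of $x_{1..n}$ under $W$. For $n_{k-1}<t\le n_k$, the conditional entropy of $x_t$ given the past is at most $W(u_k)\log2$. If $W$ has no atoms, this tends to $0$, so $I_n(W)=o(n)$. The same conclusion holds if $W$ is purely atomic, since then $\x$ takes finitely many values outside an event of arbitrarily small probability. A general $W$ is a mixture of these two kinds, and mixing adds at most $\log2$ to the average entropy. So $I_n(W)=o(n)$ for every prior.

\section{Relation to the non-realizable case}\label{s:not}

Now regard $\C$ as a set of experts, and let the data be arbitrary. With the convention $0/0:=0$, define the regret of $\rho$ on $\x$ as
\[
R(\x,\rho):=\sup_{\mu\in\C}\limsup_{n\to\infty}\frac1n\log^+\frac{\mu(x_{1..n})}{\rho(x_{1..n})}.
\]
Let $R_\C$ be the infimum of $\sup_\x R(\x,\rho)$ over all predictors. Let $R^B_\C$ be the same infimum over Bayesian predictors with priors on $\C$.\footnote{In \cite{R16,R17} regret is taken in expectation under an arbitrary data measure. This gives the same two infima. Dirac measures give one inequality. For the other, average the predictor with the regularizing mixture over $\C$ constructed in \cite{R10,R18}. The normalized log-ratios are then uniformly bounded above, and Fatou's lemma applies.} It can happen that $R_\C=0<R^B_\C$ \cite{R16}, and \cite[Section~7]{R17} asks for which sets the two agree.

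Let $S$ again be the closed convex hull of $\C$. For $\tau\in\PP$ put
\[
Q_n(\tau):=\Big\{q\in S:\ \sum_{w\in\X^n}\frac{\tau(w)\rho(w)}{q(w)}\le1\ \text{ for all }\rho\in S\Big\}.
\]
This set contains the reverse information projection of $\tau$ onto $S$ at time $n$. Indeed, let $q\in S$ maximize $\sum\tau(w)\log q(w)$, where the sum is over $w\in\X^n$ with $\tau(w)\pi(w)>0$ and $\pi$ is as in Step~1. Differentiating along the segment from $q$ to $\rho$ gives the required inequality. Each sum in the definition of $Q_n$ is lower semicontinuous in $(\tau,q)$ and convex in $q$. Thus $Q_n$ has a closed graph and nonempty convex values.

Call any measure $\tau^\circ=\sum_{n\ge1}q_n/(n(n+1))$ with $q_n\in Q_n(\tau)$ a {\em projection} of $\tau$. Fix $\rho\in S$. By Markov's inequality and the Borel--Cantelli lemma, $\tau$-a.s.\ we have $\rho(x_{1..n})\le n^2q_n(x_{1..n})\le2n^4\tau^\circ(x_{1..n})$ for all large $n$. Hence
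\begin{equation}\label{eq:proj}
R(\x,\tau^\circ)\le R(\x,\rho)\quad\tau\text{-a.s., for every }\rho\in S.
\end{equation}
In particular, up to a $\tau$-null set, $R(\x,\tau^\circ)$ does not depend on the choice of the projection.

\begin{theorem}\label{th:regret}
For every analytic set $\C$,
\[
R_\C=\sup_{\tau\in\PP}\E_\tau R(\x,\tau)\qquad\text{and}\qquad R^B_\C=\sup_{\tau\in\PP}\E_\tau R(\x,\tau^\circ).
\]
\end{theorem}

Thus zero regret is possible exactly when every process has zero regret on almost all of its own sample paths. It is possible for a Bayesian exactly when the same is true of the projection of every process.

\begin{proof}
The sets $\{(\x,\rho):R(\x,\rho)>c\}$ are projections of analytic sets. They are therefore analytic, and the expectations are well defined. The inequalities $\ge$ follow from Lemma~\ref{l:ville}, applied to priors on the Dirac measures, and from \eqref{eq:proj}.

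Let $c$ be the first supremum, which we may assume finite. Consider the goal that is missed exactly at the pairs $(\delta_\x,\rho)$ with $R(\x,\rho)>c$, with tolerance $\theta_n=1+\sqrt n$. Apply Theorem~\ref{th:main} to the class of all Dirac measures. Case (b) would give a measure $\tau$ with $\E_\tau R(\x,\tau)>c$. So (a) holds, and $R_\C\le c$.

Now let $c$ be the second supremum, and suppose that $c<R^B_\C$. By \eqref{eq:mix}, with the same tolerance, the set $B:=\{(\x,\rho)\in\X^\infty\times S:R(\x,\rho)>c\}$ projects onto $S$. Step~1 and Lemma~\ref{l:compact} give a compact $F\subset B$ that also projects onto $S$. On the compact convex set $\PP\times S^\N$, consider the map
\[
(\tau,(q_n)_n)\longmapsto\{\tau':\tau'(F^{q})=1\}\times\prod_nQ_n(\tau),\qquad\text{where }q:=\sum_n\frac{q_n}{n(n+1)}
\]
and $F^q:=\{\x:(\x,q)\in F\}$. Its values are nonempty and convex. Its graph is closed, by the argument of Step~3 for the first factor. At a fixed point, $q$ is a projection of $\tau$ and $R(\x,q)>c$ holds $\tau$-a.s. This contradicts the definition of $c$.
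\end{proof}

\section{Other losses and alphabets}\label{s:other}

\noindent{\bf Bounded losses.}
Let $\Lambda\subset[0,1]^\X$ be a nonempty compact convex set of actions, where the action $\lambda$ costs $\lambda(x)$ on the outcome $x$. This covers randomized prediction under the 0--1 loss and, after scaling, under the Brier score. A {\em strategy} is an element $s$ of the compact convex set $S:=\Lambda^{\X^*}$. Its cumulative loss is $\ell_s(x_{1..n}):=\sum_{t\le n}s(x_{1..t-1})(x_t)$.

Fix $\theta_n:=2\sqrt{n\log(n+1)}$, and define $s\preceq_\mu s'$ by replacing \eqref{eq:order} with
\[
\ell_{s'}(x_{1..n})\le\ell_s(x_{1..n})+\theta_n+g(\x).
\]
Goals and asymptotic losses on $\PP\times S$ are defined from this relation as before. Examples are the upper and lower limits of the expected average regret with respect to the best strategy for $\mu$.

\begin{theorem}\label{th:bounded}
For every analytic $\C$ and every such goal, either some strategy meets the goal on all of $\C$, or there is a prior on $\C$ under which every strategy misses it almost surely. Equality \eqref{eq:minimax}, with strategies in place of predictors, holds for every such asymptotic loss.
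\end{theorem}
\begin{proof}
Write $s\le_as'$ if $\ell_{s'}(w)\le\ell_s(w)+a\theta_{|w|}$ for all $w$. Reflexivity, (R1) and (R2) are clear.

For (R3) we use exponential weights \cite{CL06}. Take strategies $e_0,e_1,\dots$, positive weights $v_j$ that sum to one, and $\eta_t:=\delta/\sqrt t$. Let $s$ play at time $t$ the average of the actions of the $e_j$, with weights proportional to $v_j\exp(-\eta_t\ell_{e_j}(x_{1..t-1}))$. The function
\[
\Phi_t(\eta):=-\frac1\eta\log\sum_jv_j\exp(-\eta\,\ell_{e_j}(x_{1..t}))
\]
is nonincreasing in $\eta$, and $\Phi_0=0$. By Hoeffding's lemma, the loss of $s$ at time $t$ is at most $\Phi_t(\eta_t)-\Phi_{t-1}(\eta_t)+\eta_t/8$. Summing over $t$, and using $\Phi_t(\eta_t)\le\Phi_t(\eta_{t+1})$, we get
\begin{equation}\label{eq:ew}
\ell_s(w)\le\ell_{e_j}(w)+c_j\sqrt{|w|},\qquad c_j:=\delta^{-1}\log(1/v_j)+\delta/4.
\end{equation}

Now let $\epsilon>0$ and $s_m\to s_\infty$. Take $\delta:=\epsilon/4$, $v_0:=e^{-\delta^2}$ and $v_j:=(1-v_0)2^{-j}$ for $j\ge1$, so that $c_0\le\epsilon/2$. Choose $t_j$ with $c_j\sqrt n\le\epsilon\theta_n$ for $n>t_j$. Choose $m_1<m_2<\dots$ with $\ell_{s_\infty}(w)\le\ell_{s_{m_j}}(w)+\epsilon/2$ for $|w|\le t_j$. Put $e_0:=s_\infty$ and $e_j:=s_{m_j}$. For $1\le|w|\le t_j$, apply \eqref{eq:ew} to $e_0$ and use $\theta_n\ge\sqrt n$. For $|w|>t_j$, apply it to $e_j$. Together these give $s_{m_j}\le_\epsilon s$ for all $j$, which is (R3).

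Suppose that no strategy meets the goal on all of $\C$. Lemma~\ref{l:compact} gives a compact set $F\subset\C\times S$ of failures that projects onto $S$. For $\nu\in\PP$, let $\mathrm{BR}(\nu)$ be the set of strategies $s$ such that, for every $w$, the action $s(w)$ minimizes $\sum_x\nu(wx)\lambda(x)$ over $\lambda\in\Lambda$. The map
\[
(s,\nu)\longmapsto\mathrm{BR}(\nu)\times\{\nu_W:W(F^s)=1\}
\]
on $S\times\PP$ has a closed graph and nonempty convex values. A fixed point gives a prior $W$ and a strategy $s\in\mathrm{BR}(\nu_W)$ that misses the goal on the whole support of $W$.

For any strategy $s'$, the process $M_n:=\ell_s(x_{1..n})-\ell_{s'}(x_{1..n})$ is a $\nu_W$-supermartingale with increments in $[-1,1]$. For $u\ge0$, Azuma's inequality gives $\nu_W\{M_n>\theta_n+u\}\le(n+1)^{-2}e^{-u^2/(2n)}$. So $g:=\sum_n(M_n-\theta_n)^+$ is $\nu_W$-integrable, and $s'\preceq_\mu s$ for $W$-almost every $\mu$. Hence $s'$ misses the goal almost surely.

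Finally, let $c$ be the right-hand side of \eqref{eq:minimax}, assumed finite, and take the goal $L\le c$. If no strategy met it on $\C$, the pair just constructed would satisfy $\inf_{s'}\int L(\mu,s')\,dW=\int L(\mu,s)\,dW>c$, which is impossible.
\end{proof}

\noindent{\bf Infinite alphabets.}
Let $\X$ be any standard Borel space, such as $\N$ or $\mathbb R^d$, and let $d_n$ be the KL divergence between the laws of $x_{1..n}$. Step~1 is no longer available. For upper bounds that must hold at all times, a different argument works, and it is exact up to an additive constant. It combines a localization familiar from \cite{So94,JP95} with a finite strong converse in the spirit of \cite{MF95}.

\begin{theorem}\label{th:alphabet}
Let $\X$ be a standard Borel space, let $\C\subset\PP$ be analytic, and let $b_n:\PP\to\mathbb R$ be Borel. Either some predictor satisfies $\sup_n(d_n(\mu,\rho)-b_n(\mu))<\infty$ for all $\mu\in\C$, or there is a prior on $\C$ under which this supremum is almost surely infinite for every predictor.

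Consequently, \eqref{eq:minimax} holds for $L=\limsup_nd_n/r_n$, for every positive sequence $r_n\to\infty$.
\end{theorem}
\begin{proof}
Give $\X$ a compact metrizable topology that generates its $\sigma$-field. Then $\PP$ is compact and metrizable in the weak topology, and $d_n$ is jointly lower semicontinuous. The set $\{(\mu,(b_n(\mu))_n):\mu\in\C\}$ is analytic. So there is a continuous map $y\mapsto\mu_y$ of $\N^\N$ onto $\C$ for which every map $y\mapsto b_n(\mu_y)$ is also continuous. Put
\[
H(y,\rho):=\sup_n\big(d_n(\mu_y,\rho)-b_n(\mu_y)\big).
\]
This function is jointly lower semicontinuous and is convex in $\rho$. Moreover, $\sigma\ge\alpha\rho$ implies $H(y,\sigma)\le H(y,\rho)+\log(1/\alpha)$.

Call $U\subset\N^\N$ {\em small} if there is a $\rho$ for which $H(\cdot,\rho)$ is finite on $U$. By mixing, countable unions of small sets are small. Suppose that $\N^\N$ is not small, and remove from it all small open sets. Their union is small by second countability. What remains is thus a nonempty closed set $Y$ in which no nonempty relatively open set is small.

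In the Polish space of probability measures on $Y$, consider the convex sets
\[
O_j:=\Big\{W:\ \sup_{\rho\in\PP}W\{y:H(y,\rho)\le j\}<1/j\Big\},\qquad j\ge1.
\]
The probability in this definition is upper semicontinuous in $(W,\rho)$, and $\PP$ is compact. Hence $O_j$ is open.

We show that $O_j$ is dense. Let $U\subset Y$ be nonempty and relatively open. The compact sets $\{\rho:H(y,\rho)\le j+\log j\}$, $y\in U$, have empty intersection. So the same is true with $y$ ranging over some finite set $E\subset U$. Suppose that no measure on $E$ belongs to $O_j$. Apply von Neumann's theorem to the finite game in which one player picks a point of $E$ and the other picks one of the sets $\{y\in E:H(y,\rho)\le j\}$. It gives a finite mixture $\sigma=\sum_i\alpha_i\rho_i$ such that, for each $y\in E$, the indices $i$ with $H(y,\rho_i)\le j$ have total weight at least $1/j$. Then $H(y,\sigma)\le j+\log j$ for all $y\in E$, contrary to the choice of $E$.

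So every such $U$ carries a member of $O_j$. Convex combinations of these members approximate every finitely supported measure on $Y$, which proves density. By Baire's theorem there is $W\in\bigcap_jO_j$. It satisfies $W\{y:H(y,\rho)<\infty\}=0$ for every $\rho$. Its image under $y\mapsto\mu_y$ is carried by a $\sigma$-compact subset of $\C$, and is the required prior.

For the last assertion, let $c$ be the right-hand side of \eqref{eq:minimax}, assumed finite, and take $b_n:=(c+1/k)r_n$. Since $d_n$ is nondecreasing in $n$, an infinite supremum implies $L\ge c+1/k$. The second alternative is therefore impossible, and some $\rho_k$ has $L\le c+1/k$ on $\C$. The predictor $\sum_k2^{-k}\rho_k$ has $L\le c$ on $\C$.
\end{proof}

\noindent{\bf Loss without averaging.}
The expected KL loss at step $n$ alone is $\Delta_n:=d_n-d_{n-1}$. It is singled out in \cite[Section~7]{R17} as a loss to which the methods of that paper do not apply. For this loss, both the universality of mixtures and their almost sure optimality are false.

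\begin{proposition}
There is a compact set $\C$ of binary processes and a predictor $\rho$ such that $\sup_{\mu\in\C}\Delta_n(\mu,\rho)\to0$, while for every prior $W$ on $\C$ some $\mu\in\C$ has $\limsup_n\Delta_n(\mu,\nu_W)>0$.
\end{proposition}
\begin{proof}
Divide time into stages. Stage $k$ consists of $6^k$ blocks of length $k+1$. A measure in $\C$ is given by a choice of one block $i_k$ in each stage. All symbols are independent, and they are fair outside the chosen blocks. In block $i_k$, each of the first $k$ symbols equals $1$ with probability $1/2+\epsilon_k$, where $\epsilon_k:=k^{-1/4}/4$. The last symbol equals $1$ with probability $3/4$.

Let $\rho$ forecast $3/4$ for the last symbol of a block if the frequency of ones among its first $k$ symbols exceeds $1/2+\epsilon_k/2$, and $1/2$ in all other cases. By Hoeffding's inequality, each of these tests errs with probability at most $e^{-k\epsilon_k^2/2}\to0$, and an error has bounded cost. At the other steps the loss is $O(\epsilon_k^2)$. This proves the first claim.

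Fix $W$, and draw the true indices $i_k$ independently and uniformly. Let $p^0_i$ be the $W$-posterior probability, at the start of stage $k$, that block $i$ is the chosen one. Let $p_i$ be the same probability just before the last symbol of block $i$. The forecast of $\nu_W$ for that symbol is $1/2+p_i/4$.

For each candidate block, the likelihood ratio of the data seen so far in stage $k$ against the fair coin lies between $2^{-k-1}$ and $(3/2)^{k+1}$. Hence $p_i\le3^{k+1}p^0_i$. The true $i_k$ is independent of $(p^0_i)_i$, so $\E p_{i_k}\le3^{k+1}6^{-k}$, which is summable. Thus $\E_\mu p_{i_k}\to0$ for almost every $\mu$ so drawn. For such $\mu$, the loss at the last symbols of the chosen blocks tends to the KL divergence between Bernoulli$(3/4)$ and Bernoulli$(1/2)$, which is positive.
\end{proof}

\section{Discussion}

A statistician who wants to know what can be achieved on a model class may study one prior at a time, and may discard a null set for each. If no prior presents an obstacle, then a single countable mixture succeeds with no exceptional set. Theorem~\ref{th:main} also shows that a goal attainable on every compact subset of an analytic class is attainable on the whole class, even if the class is not a countable union of compact sets.

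These are existence results. They give no procedure for finding the good mixture or the bad prior, and the formulas of Theorem~\ref{th:regret} range over all processes. It would be useful to know when a small, explicit family of priors suffices.

Two questions about the scope of the theorem remain open. On infinite alphabets, Theorem~\ref{th:alphabet} covers upper limits, but we do not know whether the dichotomy holds for lower limits or for general goals. On finite alphabets, the unbounded tolerance is necessary if the predictor has to be a countable mixture over $\C$. We do not know whether it is necessary when arbitrary predictors are allowed.

\end{document}
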